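\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[]{Classification of Flat Virtual Pure Tangles by Point Pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu proved that every flat virtual tangle without closed components has exactly one reduced descending diagram in which each strand passes first over and then under. The known proofs sort a diagram by local moves, and then check how these moves interact with one another and with each Reidemeister move.

We prove the theorem, framed and unframed and for any number of strands, without those checks. The tangle is drawn on a surface and sorted by a single diffeomorphism, which pushes the beginning of each strand along the strand. The result is an invariant because the vector fields that do the pushing form a convex set and can be chosen in families.
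\end{abstract}

\maketitle
\tableofcontents

\section*{Acknowledgments}
The theorems proved here were conjectured by Bar-Natan and are due to Chu~\cite{Chu}; only the proof is new. Point pushing goes back to Birman~\cite{Birman}, and our construction of it follows the usual proof of the isotopy extension theorem~\cite[Chapter~8]{Hirsch}. The observation that pushing produces the over-then-under form of a classical braid is the ``stirring'' of Bar-Natan, Dancso and van der Veen~\cite[Section~3]{BDV}. Chterental's action of virtual braids on virtual curve diagrams~\cite{Chterental} is a combinatorial relative.

\section{Introduction}

Virtual knots~\cite{Kauffman} arise when knot diagrams are no longer required to be planar. Crossing changes do not suffice to undo them, and flat virtual knots record what survives. When all components are long strands, this remainder has a complete and explicit description. The purpose of this paper is to give a short geometric reason for that.

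A \emph{virtual pure tangle diagram} is given by its Gauss diagram. This consists of oriented intervals numbered $1,\ldots,n$, the \emph{strands}, and finitely many \emph{crossings}. Each crossing $c$ has a sign, an \emph{over pass} $o_c$ and an \emph{under pass} $u_c$, the passes being distinct interior points of the strands. \emph{Framed} tangles are diagrams modulo the Reidemeister moves R2 and R3, with all orientations. For \emph{unframed} tangles R1 is allowed as well. \emph{Flat} tangles are obtained by also allowing crossing changes.

Order the points of the strands by running through strand $1$, then strand $2$, and so on. A diagram is \emph{descending} if $o_c$ is earlier than $u_c$ for every $c$, and a tangle is descending if it has such a diagram. A flat diagram has exactly one descending lift. A flat Reidemeister move lifts to a Reidemeister move of the same type, because its branches are disjoint intervals and the lift stacks them in their order. So flat and descending pure tangles are the same thing, and equivalent descending diagrams are connected by moves through descending diagrams (compare \cite{Chu} and \cite[Section~5]{KauffmanIntro}). \emph{From now on all diagrams are descending.}

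A diagram is \emph{sorted} if on each strand all over passes precede all under passes. A \emph{bigon} is a pair of crossings of opposite signs whose over passes are adjacent on a strand and whose under passes are adjacent on a strand. A \emph{kink} is a crossing whose two passes are adjacent on a strand. Thus R2 inserts or deletes a bigon, and R1 a kink. A \textbf{canonical diagram} is a sorted diagram without bigons.

\begin{thm}[Classification of Long Descending Virtual Knots, Chu]
\label{thm:Knots}
Framed descending virtual long knots are in bijection with canonical diagrams on one strand. These in turn are in bijection with \textbf{reduced signed permutations}: pairs $(\pi,\epsilon)\in S_m\times\{+,-\}^m$, $m\geq0$, such that no $k$ satisfies both $|\pi(k+1)-\pi(k)|=1$ and $\epsilon_{k+1}=-\epsilon_k$. Unframed descending virtual long knots are in bijection with canonical diagrams on one strand without kinks.
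\end{thm}

\begin{thm}[Classification of Descending Virtual Pure Tangles, Chu]
\label{thm:Tangles}
Every framed descending virtual pure tangle on $n$ strands has exactly one canonical diagram. Every unframed one has exactly one canonical diagram without kinks.
\end{thm}

Chu sorts a diagram by finger moves, and shows that the outcome is well-defined by a double induction and six families of relations between moves. The shortest proof we know of is that of Bar-Natan, Dancso and van der Veen~\cite[Sections~3 and~4]{BDV}, who call the moves glides and treat the larger class of acyclic diagrams. It has the same design. One shows that gliding terminates, that neighbouring glides can be done in either order, and that gliding is compatible with each of R1, R2 and R3. Stirring enters their paper only afterwards, and only for classical braids.

Here pushing, on an arbitrary surface, is the \emph{definition} of sorting, and there are no glides to check. Pushing changes any curve into a sorted one, leaves sorted curves alone, and works in families. It therefore turns a regular homotopy between sorted curves into one through sorted curves. A sorted curve has no triple points, so the new homotopy contains no R3 moves. All that remains of the combinatorics is the cancellation of bigons and kinks, which the earlier proofs need too. In exchange we use flows of vector fields and two standard facts about drawing diagrams on surfaces, stated below.

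\section{Classification of Pure Descending Virtual Tangles}

We treat the framed case first and deduce the unframed case from it.

\subsection{Generic Curves and Their Diagrams}

Let $\Sigma$ be an oriented surface with boundary, not necessarily compact or connected. A \emph{curve} $\gamma$ is an $n$-tuple of smooth immersions $\gamma_i\colon[0,1]\to\Sigma$ that meet $\partial\Sigma$ exactly at their endpoints, transversally and in $2n$ distinct points. A \emph{regular homotopy} is a smooth family of curves with fixed endpoints. A curve is \emph{generic} if its only multiple points are transverse double points. Putting the earlier branch on top at each double point then gives a diagram, and we call the curve a \emph{drawing} of that diagram. The two standard facts are these.

\begin{enumerate}
\item[(F1)] Every diagram has a drawing. Any two drawings of it have open neighbourhoods related by an orientation-preserving diffeomorphism that matches the curves up to reparametrization. Diagrams that differ by one R2 or R3 move have regularly homotopic drawings on a common surface.
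\item[(F2)] Every curve can be made generic by an arbitrarily $C^1$-small regular homotopy. After an arbitrarily $C^1$-small perturbation fixing its ends, a regular homotopy between generic curves is generic except at finitely many times. At each of these it passes through one simple tangency or one triple point, and the diagram changes by R2 or R3 respectively.
\end{enumerate}

Fact (F1) is the disc and band construction of~\cite{KK,CKS}: put each crossing in an oriented disc and attach bands along the strands, respecting orientations. For a move, put the whole site of the move in one disc. Fact (F2) is general position for immersed curves; it is a local statement, the same as in the plane~\cite{Arnold}.

\begin{lem}
\label{lem:Reduce}
Deleting bigons from a diagram $D$ until none remain gives a diagram $r(D)$ that does not depend on the choices made. Likewise, deleting bigons and kinks until none remain gives a well-defined diagram $r_1(D)$.
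\end{lem}

\begin{proof}
By induction on the number of crossings (Newman's argument~\cite{Newman}), it suffices to continue any two different first deletions to a common diagram. Deletions with no crossing in common commute. If $\{a,b\}$ and $\{b,c\}$ are different bigons, then $a$ and $c$ have the same sign, the three over passes are consecutive, and so are the three under passes. Hence the two deletions give the same diagram. If a kink $b$ belongs to a bigon $\{a,b\}$, the four passes are consecutive and read $o_ao_bu_bu_a$. Deleting the bigon then amounts to deleting the kink $b$ and then the kink $a$.
\end{proof}

In particular $r$ is unchanged by R2, and $r_1$ by R1 and R2. Deletions keep a diagram sorted, so $r(D)$ and $r_1(D)$ are canonical when $D$ is sorted.

\begin{defn}
A \emph{marking} of a curve $\gamma$ is a choice of numbers $0<p_i\leq q_i<1$ such that for every $i$
\begin{itemize}
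\item the initial arc $A_i=\gamma_i|_{[0,p_i]}$ is embedded and misses $\gamma_j$ for all $j<i$;
\item the final arc $B_i=\gamma_i|_{[q_i,1]}$ is embedded and misses $\gamma_j$ for all $j>i$.
\end{itemize}
A \emph{sorted curve} is a marked curve with $p_i=q_i$ for all $i$. In a family of marked curves the numbers $p_i,q_i$ may vary smoothly.
\end{defn}

\begin{rem}
\label{rem:Markings}
The following are immediate from the definition.
\begin{enumerate}
\item The $A_i$ are pairwise disjoint, and so are the $B_i$. A marking remains a marking after a $C^1$-small change of the curve.
\item The markings of a given curve form a convex set. Given a regular homotopy, $p_i=\delta$, $q_i=1-\delta$ is a marking of all its curves when $\delta>0$ is small.
\item For a generic curve the conditions say that $A_i$ contains no under pass and $B_i$ no over pass. So a generic curve can be marked as a sorted curve exactly when its diagram is sorted.
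\end{enumerate}
\end{rem}

\begin{lem}
\label{lem:NoTriple}
If two generic sorted curves, with diagrams $D$ and $D'$, are regularly homotopic through sorted curves, then $r(D)=r(D')$.
\end{lem}

\begin{proof}
Perturb the homotopy as in (F2), so slightly that its curves remain sorted. A sorted curve visits a point of $\Sigma$ at most once on the arcs $A_i$ and at most once on the arcs $B_i$, and these arcs cover it. So no triple point occurs, and only R2 moves take place.
\end{proof}

For any sorted curve $\sigma$ we can now define $r(\sigma)$: deform $\sigma$ through sorted curves to a generic one, using (F2), and apply $r$ to its diagram. By Lemma~\ref{lem:NoTriple} this canonical diagram is well-defined, and \emph{$r(\sigma)$ is constant in every smooth family of sorted curves with fixed endpoints}.

\subsection{The Sorting Map}

Let $\gamma$ be a marked curve. By the definition of a marking, the middle part $\gamma_i([p_i,q_i])$ of strand $i$ misses the closed set
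\[
K_i=\partial\Sigma\cup\bigcup_{j<i}B_j\cup\bigcup_{j>i}A_j .
\]

\begin{defn}
A \emph{pushing field} for strand $i$ is a smooth time-dependent vector field $X_t$ on $\Sigma$, $p_i\leq t\leq q_i$, such that
\begin{enumerate}
\item[(P1)] all the $X_t$ are supported in one compact subset of $\Sigma\setminus K_i$;
\item[(P2)] for some $\varepsilon>0$, we have $X_t(\gamma_i(s))=\gamma_i'(s)$ whenever $|s-t|<\varepsilon$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:Fields}
The pushing fields for strand $i$ form a nonempty convex set. For a smooth family of marked curves $\gamma^\lambda$, $0\leq\lambda\leq1$, they can be chosen smoothly in $\lambda$, with a single $\varepsilon$.
\end{lem}

\begin{proof}
Both conditions are preserved by convex combinations. It remains to construct fields for a family, which may be constant. Let $(\lambda_0,t_0)$ be a point of the compact set $T=\{(\lambda,t):p_i(\lambda)\leq t\leq q_i(\lambda)\}$. The immersion $(\lambda,s)\mapsto(\lambda,\gamma_i^\lambda(s))$ is an embedding near this point, so the velocity extends locally from its image. That is, there are vector fields $Y^\lambda$ on $\Sigma$, smooth in $\lambda$, and an open neighbourhood $W$ of $(\lambda_0,t_0)$ with
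\[
Y^\lambda(\gamma_i^\lambda(s))=\partial_s\gamma_i^\lambda(s)\qquad\text{for }(\lambda,s)\in W .
\]
After multiplying by a bump function on $\Sigma$ and shrinking $W$, we may assume that the $Y^\lambda$ are supported in a closed disc that misses $K_i^\lambda$ whenever $(\lambda,s)\in W$. Cover $T$ by finitely many such sets $W_k$, with fields $Y_k^\lambda$. Choose smooth functions $\rho_k$, compactly supported in $W_k$, whose sum is $1$ on $T$. Then
\[
X_t^\lambda=\sum_k\rho_k(\lambda,t)\,Y_k^\lambda
\]
satisfies (P1). It satisfies (P2) as soon as each $W_k$ contains the $\varepsilon$-neighbourhood of the support of $\rho_k$.
\end{proof}

Choose a pushing field for each strand. Let $\varphi_i^t$, $p_i\leq t\leq q_i$, be the flow of the $i$-th field, starting from $\varphi_i^{p_i}=\mathrm{id}$. By (P2), $t\mapsto\gamma_i(t+h)$ is an integral curve for every small $|h|$. Hence
\begin{equation}
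\label{eq:Flow}
\varphi_i^t=\mathrm{id}\ \text{ near }K_i,
\qquad
\varphi_i^t(\gamma_i(p_i+h))=\gamma_i(t+h)\ \text{ for small }|h| .
\end{equation}
Put $f_i=\varphi_i^{q_i}$ and $f=f_n\circ\cdots\circ f_1$. The \emph{pushed curve} $\gamma^*$ has strands
\[
\gamma_i^*=f(A_i)\cdot B_i ,
\]
each marked at the join. Here and below a dot means that the parameter intervals are placed end to end and their union is rescaled to $[0,1]$.

\begin{prop}
\label{prop:Push}
$\gamma^*$ is a sorted curve, and it is regularly homotopic to $\gamma$. If $\gamma$ is a sorted curve, then $\gamma^*=\gamma$.
\end{prop}

\begin{proof}
Run the $n$ flows in turn. At time $t$ of the $i$-th flow put $F=\varphi_i^t\circ f_{i-1}\circ\cdots\circ f_1$, and consider the strands
\[
F(A_j)\cdot\gamma_j|_{[t_j,1]},
\qquad\text{where}\quad
t_j=\begin{cases}q_j&j<i,\\ t&j=i,\\ p_j&j>i.\end{cases}
\]
The flows before the $j$-th are the identity near $A_j$, and those after it are the identity near $B_j$. So \eqref{eq:Flow} gives $F(\gamma_j(p_j+h))=\gamma_j(t_j+h)$ for small $|h|$, and the two pieces of each strand join to a smooth immersion. Since $F$ is the identity near $\partial\Sigma$, these strands form a curve with the same endpoints as $\gamma$. This is a regular homotopy from $\gamma$ to $\gamma^*$.

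The arcs $f(A_i)$ are embedded and pairwise disjoint because the $A_i$ are, and the $B_i$ have not changed. To see that $\gamma^*$ is sorted, it remains to show that $f(A_i)$ misses $B_j$ for $j<i$. The diffeomorphism $g=f_n\circ\cdots\circ f_i$ satisfies $g(A_i)=f(A_i)$ and $g(B_j)=B_j$. Therefore $f(A_i)\cap B_j=g(A_i\cap B_j)=\emptyset$.

Finally, if $p_i=q_i$ for all $i$, then every flow runs for time zero and $f=\mathrm{id}$.
\end{proof}

\begin{defn}
The \emph{sorting map} sends a diagram $D$ to the canonical diagram
\[
\cS(D)=r(\gamma^*),
\]
where $\gamma$ is any drawing of $D$, with any marking and any pushing fields.
\end{defn}

\subsection{The Sorting Map is Well-Defined}

\begin{lem}
\label{lem:WellDefined}
$\cS(D)$ does not depend on the choices made, and is unchanged by R2 and R3 moves.
\end{lem}

\begin{proof}
Flows depend smoothly on parameters. So if a marked curve and its pushing fields vary smoothly, with fixed endpoints and a single $\varepsilon$, then $\gamma^*$ moves in a smooth family of sorted curves and $r(\gamma^*)$ stays constant.

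Two choices of pushing fields for one marked curve are joined by a line segment of such choices. Hence $r(\gamma^*)$ depends only on the marked curve. By Lemma~\ref{lem:Fields}, it is then constant in every smooth family of marked curves with fixed endpoints. By Remark~\ref{rem:Markings}(2), it is therefore independent of the marking and invariant under regular homotopy, which includes reparametrization.

Pushing fields chosen on an open neighbourhood of $\gamma$ extend by zero to $\Sigma$, and give the same pushed curve. So $r(\gamma^*)$ can be computed in any such neighbourhood. Both claims now follow from (F1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Knots} and~\ref{thm:Tangles}, framed case]
By Proposition~\ref{prop:Push} and (F2), every diagram $D$ is related by R2 and R3 moves to the canonical diagram $\cS(D)$. If $D$ is sorted we may draw it as a sorted curve, which pushing does not change. Thus
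\begin{equation}
\label{eq:Sorted}
\cS(D)=r(D)\qquad\text{for every sorted diagram }D .
\end{equation}
If $C$ and $C'$ are canonical diagrams of the same framed tangle, then \eqref{eq:Sorted} and Lemma~\ref{lem:WellDefined} give
\[
C=\cS(C)=\cS(C')=C' .
\]

A sorted diagram on one strand consists of $m$ over passes followed by $m$ under passes. Let the crossing at the $k$-th over pass have sign $\epsilon_k$, and let its under pass be the $\pi(k)$-th. This identifies sorted diagrams with signed permutations, and a bigon is exactly an index $k$ of the kind excluded in Theorem~\ref{thm:Knots}.
\end{proof}

\subsection{The Unframed Version: Adding Reidemeister I}

\begin{proof}[Proof of Theorems~\ref{thm:Knots} and~\ref{thm:Tangles}, unframed case]
The diagram $r_1(\cS(D))$ is canonical, has no kinks, and represents the same unframed tangle as $D$. By~\eqref{eq:Sorted}, it equals $D$ if $D$ is canonical without kinks. It is unchanged by R2 and R3, so we only have to show that it is unchanged by R1.

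Let $D'$ be $D$ with a kink added on strand $i$. In a drawing the kink is a small curl, and a regular homotopy slides it to any other place on that strand, keeping its sign. By (F2), the kink can thus be moved along its strand by R2 and R3 moves. Move it to the very beginning of the strand. Then, without touching it, perform the moves that take $D$ to $\cS(D)$. Finally move it to the place between the over passes and the under passes of strand $i$.

We obtain a sorted diagram $E$, consisting of $\cS(D)$ and one added kink, in the framed class of $D'$. By Lemma~\ref{lem:WellDefined} and~\eqref{eq:Sorted}, $\cS(D')=r(E)$. Lemma~\ref{lem:Reduce} now gives
\[
r_1(\cS(D'))=r_1(r(E))=r_1(E)=r_1(\cS(D)). \qedhere
\]
\end{proof}

\subsection{Examples}
We write a diagram by listing the passes on each strand.
\begin{enumerate}
\item In a large disc in the plane, let strand $1$ run down the line $x=0$, strand $2$ to the right along the $x$-axis, and strand $3$ up the line $x=1$. The diagram is
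\[
(\,o_a\mid u_a\,o_b\mid u_b\,),
\]
with $a$ and $b$ positive. Strands $1$ and $3$ can be marked with $p_i=q_i$. Push along strand $2$ from $x=-1$ to $x=2$. This drags a finger of strand $1$ across strand $3$, and the result is the canonical diagram
\[
(\,o_c\,o_a\,o_d\mid o_b\,u_a\mid u_d\,u_b\,u_c\,),
\]
with $c$ positive and $d$ negative. So the finger move of~\cite{Chu} is the simplest nontrivial push.
\item On one strand there are four canonical diagrams with two crossings: $o_ao_bu_au_b$ and $o_ao_bu_bu_a$, each with both signs positive or both negative. They represent four different framed long flat knots. The two of the first type have no kinks, so they remain distinct and nontrivial when unframed. The other two become trivial.
\end{enumerate}

\subsection{Remarks}
\begin{enumerate}
\item Different moves in a sequence may be drawn on different surfaces. This causes no trouble, since pushing takes place in an arbitrarily small neighbourhood of the curve. In particular the proof uses no theorem on surfaces of minimal genus, on minimal position of arcs, or on mapping class groups.
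\item The descending condition explains why pushing sorts. The moving point runs through the curve in order and drags along only what is behind it, and in a descending diagram whatever is behind it lies above it.
\end{enumerate}

\end{document}
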